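\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\J}{\mathcal J}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\av}[1]{\langle #1\rangle}
\title[Sharp bounds at the Rubio de Francia endpoint]{The exact size of the failure of Rubio de Francia's weighted Littlewood--Paley conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Rubio de Francia's square function was recently shown to be unbounded on $L^2(w)$ for some $w\in A_1$. We determine the size of this failure. For $n$ intervals and weights of characteristic at most $Q$, the largest squared norm is comparable, with absolute constants, to $Q^2+Q(\log\log n)^{\alpha}$. Here $1/\alpha$ is the Lebesgue exponent at which the uncentered maximal operator has norm $Q$. One weight and one separated dyadic family attain the rate for every $n$. We also prove that the square function maps $L^{2,a}(w)$ to $L^{2,b}(w)$ for all $A_1$ weights exactly when $a\le2<b$, and we find the sharp blow-up as the Lorentz, Lebesgue or sequence exponent decreases to two.
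\end{abstract}
\maketitle

\section{Introduction and main results}
Put $e(x)=e^{2\pi ix}$ and $\widehat f(\xi)=\int f(x)e(-x\xi)\dd x$, and let $S_\omega$ be the multiplier with symbol $\1_\omega$. Throughout, $\Omega$ is an at most countable family of pairwise disjoint bounded intervals, and
\[
T_{\Omega,s}f=\Big(\sum_{\omega\in\Omega}|S_\omega f|^s\Big)^{1/s},\qquad T_\Omega=T_{\Omega,2}.
\]
We write $\av w_I$ for the mean of $w$ on $I$, $M$ for the uncentered maximal operator, $M_rf=(M|f|^r)^{1/r}$, and $[w]_{A_1}=\norm{Mw/w}_\infty$. The quasi-norm of $g$ in $L^{2,q}(w)$ is the norm of $\lambda\,w\{|g|>\lambda\}^{1/2}$ in $L^q(\mathrm d\lambda/\lambda)$. Operator norms are taken over bounded, compactly supported inputs. Implied constants are absolute unless a subscript says otherwise.

\subsection{The endpoint after the counterexample}
Rubio de Francia \cite{RF85} proved that $T_\Omega$ is bounded on $L^p(w)$ for $p>2$ and $w\in A_{p/2}$. He asked whether this persists for $p=2$ and $w\in A_1$. Shakhmurov and Shahmurov \cite[Theorem~1.1]{SS26} showed that it does not: they built one family and one weight $W$ such that $T_\Omega$ is unbounded on $L^2(W^t)$ for all $t>0$. Kr\'ol \cite{Krol26} gave a second counterexample, with a continuous weight $w\ge1$.

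Both theorems assert that a norm is infinite. They leave open how fast it grows with the number of intervals, and which estimates survive between the false strong bound and the known weak one. We answer both questions.

\subsection{Results}
Set $\alpha(1)=0$. For $Q>1$ let $\alpha=\alpha(Q)\in(0,1)$ solve
\begin{equation}\label{eq:alpha}
(1-\alpha)Q-\alpha Q^{1-1/\alpha}=1.
\end{equation}
The left side decreases in $\alpha$ and increases in $Q$, so $Q\mapsto\alpha(Q)$ is an increasing bijection of $[1,\infty)$ onto $[0,1)$. By a theorem of Grafakos and Montgomery-Smith \cite{GM97}, \eqref{eq:alpha} says that $M$ has norm $Q$ on $L^{1/\alpha}(\R)$. Put $\ell(n)=\log\log(n+15)$.

\begin{theorem}[The sharp law]\label{thm:main}
For all $Q\ge1$ and $n\ge1$,
\[
\sup_{[w]_{A_1}\le Q}\ \sup_{\#\Omega\le n}\ \norm{T_\Omega}_{L^2(w)\to L^2(w)}^2\asymp Q^2+Q\,\ell(n)^{\alpha(Q)}.
\]
\end{theorem}

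For example, at $Q=1+\sqrt2$ the largest norm has order $(\log\log n)^{1/4}$. The rate in $n$ is attained by a fixed counterexample.

\begin{theorem}[One extremal weight and family]\label{thm:fixed}
Let $\Lambda\ge1$. There are an even continuous weight $W\ge1$ and dyadic intervals $\omega_1,\omega_2,\ldots\subset(0,1)$, whose closed concentric $\Lambda$-dilates are pairwise disjoint, with the following property. For $\Omega_n=\{\omega_1,\ldots,\omega_n\}$, every $t>0$ and all $n\ge n_0(\Lambda,t)$,
\[
\norm{T_{\Omega_n}}^2_{L^2(W^t)\to L^2(W^t)}\gtrsim_{\Lambda,t}\ell(n)^t.
\]
Moreover $[W^{\alpha(Q)}]_{A_1}\le Q$ for every $Q\geq 1$. Hence the reverse inequality also holds when $0<t<1$.
\end{theorem}

The last theorem concerns arbitrary, possibly infinite, families.

\begin{theorem}[What survives at the endpoint]\label{thm:lorentz}
Let $0<a,b\le\infty$. The operator $T_\Omega$ maps $L^{2,a}(w)$ to $L^{2,b}(w)$ for every $\Omega$ and every $w\in A_1$ if and only if $a\le2<b$. With suprema over all $\Omega$ and all $[w]_{A_1}\le Q$, and with $\alpha=\alpha(Q)$,
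\begin{align}
\sup\norm{T_\Omega}^2_{L^2(w)\to L^{2,q}(w)}&\asymp Q^2+Q(1-2/q)^{-\alpha}&&(2<q\le\infty),\label{eq:L}\\
\sup\norm{T_\Omega}^2_{L^p(w)\to L^p(w)}&\asymp Q^2+Q\Big(\log\frac e{p-2}\Big)^\alpha&&(2<p\le3),\label{eq:P}\\
\sup\norm{T_{\Omega,s}}^2_{L^2(w)\to L^2(w)}&\asymp Q^2+Q\Big(\log\frac e{s-2}\Big)^\alpha&&(2<s\le3).\label{eq:S}
\end{align}
\end{theorem}

Thus the conjecture becomes true after any enlargement of the target within the Lorentz scale. No restriction of the input within that scale repairs it.

\subsection{Earlier bounds}
Kr\'ol \cite{Krol14} proved the weak endpoint and the boundedness of $T_{\Omega,s}$ for $s>2$. The weak bound was quantified in \cite{GRS21,DFPR25}. Gon\c calves and Lorist \cite[Corollary~C]{GL26} obtained its sharp linear dependence on $Q$, which is the case $q=\infty$ of \eqref{eq:L}. Fl\'orez-Amatriain \cite{Flo26} proved two-weight versions, of weak type at $p=2$. We know of no earlier bound for general $A_1$ weights with a finite second Lorentz index.

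For $n$ intervals, interpolation from the weak endpoint gives only $O_w(\log n)$ for the squared norm. In the other direction, \cite[Appendix~A]{SS26} shows that the construction given there needs depth $\exp(\Theta(1/\delta))$ to reach a set of maximal density $\delta$. This points to a double logarithm. Its authors stress that the cost is that of their scheme and is not a bound for arbitrary configurations.

\subsection{How the double logarithm arises}
Suppose $f$ vanishes near an interval $J$, and divide $J$ into $A$ equal cells. On each cell, $T_\Omega f$ is controlled by a local average of the projections, up to an error $e^{-A}M_2f$. Orthogonality handles the averages, at the price $A^\alpha$ by which the mean of $w$ on a cell can exceed its mean on $J$. The error satisfies only a weak bound. For $n$ intervals, however, only about $\log n$ dyadic amplitudes interact, so the error is negligible once $A\approx\log\log n$.

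Sections~\ref{sec:power}--\ref{sec:upper} prove the upper bounds. Sections~\ref{sec:seed}--\ref{sec:lower} prove the lower bounds, by inserting an explicit polynomial into the amplification scheme of \cite{SS26}. Section~\ref{sec:bumps} treats arbitrary weights and thin sets.

\section{Power weights and the exponent $\alpha$}\label{sec:power}
From now on $\alpha=\alpha(Q)$. The lemmas of this section are trivial for $Q=1$. For $Q>1$ put $\theta=Q^{-1/\alpha}$. Then $Q\theta=\theta^{1-\alpha}<1$, and \eqref{eq:alpha} gives
\begin{equation}\label{eq:ids}
1\le(1-\alpha)Q\le2,\qquad Q-1=\alpha Q(1+\theta),\qquad(1-\alpha)Q(1+\theta)=1+\theta^{1-\alpha}.
\end{equation}

\begin{lemma}[Growth of averages]\label{lem:growth}
If $[w]_{A_1}\le Q$, then $\av w_I\le e^4A^\alpha\av w_{AI}$ for every interval $I$ and every $A\ge1$.
\end{lemma}
\begin{proof}
We may take $I=[-1,1]$. Put $F(x)=\int_{-x}^xw$. Apply the $A_1$ condition at $x$ on $[-\theta x,x]$ and at $-x$ on $[-x,\theta x]$, and add the results:
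\[
QF'(x)\ge\frac{F(x)+F(\theta x)}{(1+\theta)x}\qquad\text{for a.e. }x>0.
\]
By \eqref{eq:ids}, $F_0(x)=F(1)(\theta x)^{1-\alpha}$ satisfies this relation with equality. Also $F\ge F_0$ on $[1,1/\theta]$.

Fix $0<\gamma<1$ and suppose that $x_*>1/\theta$ is the first point of $[1,\infty)$ where $F=\gamma F_0$. Then $F'\ge\gamma F_0'$ almost everywhere on $[1/\theta,x_*]$. This is impossible, since $F-\gamma F_0$ is positive at $1/\theta$. Hence $F\ge F_0$ on $[1,\infty)$.

Finally $\alpha\ge(Q-1)/(2Q)$ and $1-\alpha\le2/Q$. Therefore $\log\theta^{1-\alpha}\ge-4\log Q/(Q-1)\ge-4$.
\end{proof}

Call $W$ a \emph{peak weight} if $W=1$ outside a family of disjoint intervals $(c-r,c+r)$, and on each of them $W(x)=\min\{r/|x-c|,\tau\}$ for some $\tau\ge1$.

\begin{lemma}[Peaks do not accumulate]\label{lem:peak}
We have $[\,|x|^{-\alpha}]_{A_1}\le Q$, and $[W^\alpha]_{A_1}\le Q$ for every peak weight $W$.
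\end{lemma}
\begin{proof}
The function $|x|^{-\alpha}-Q$ is positive exactly on $(-\theta,\theta)$. By \eqref{eq:ids}, its integral over $[-\theta,1]$ vanishes. Its integral over any interval containing $1$ is therefore nonpositive. Symmetry and homogeneity give the first claim.

Truncation from above does not increase the characteristic. This proves $\av{W^\alpha}_J\le Q\inf_JW^\alpha$ when $J$ lies inside one peak. For any other $J$, each nonempty intersection of $J$ with a peak has an endpoint at which the profile equals one. The mean of $W^\alpha$ on that intersection is then at most $Q$. Thus $\av{W^\alpha}_J\le Q\le Q\inf_JW^\alpha$.
\end{proof}

\section{A mean-value inequality off the input support}\label{sec:mean}
In this section and the next, $\Omega$ is finite. Define
\[
\widetilde Tf=\Big(\sum_{\omega\in\Omega}(MS_\omega f)^2\Big)^{1/2}.
\]
Then $T_\Omega f\le\widetilde Tf$. The maximal theorem and Plancherel's theorem give $\norm{\widetilde Tf}_2\lesssim\norm f_2$.

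\begin{lemma}[Exponentially small error]\label{lem:mean}
Let $J$ be an interval and let $f\in L^2(\R)$ vanish on $3J$. If $A\ge1$ is an integer and $I\subset J$ is an interval of length $|J|/A$, then
\[
\sup_IT_\Omega f\lesssim\inf_I\widetilde Tf+e^{-A}\inf_JM_2f.
\]
\end{lemma}
\begin{proof}
Rescale so that $|I|=1$ and $|J|=A$, and fix $x\in I$. Suppose a symbol $m$ is supported in an interval of bounded length and has bounded derivatives up to order two. Its kernel is then $O((1+|z|)^{-2})$, so
\begin{equation}\label{eq:bern}
|m(D)S_\omega f(x)|\lesssim\inf_IMS_\omega f.
\end{equation}
If $|\omega|\le10$, we choose $m=1$ on $\omega$ and obtain the required bound for $|S_\omega f(x)|$.

For longer intervals, fix a smooth probability density $\eta_0$ supported in $[-1,1]$. Let $\eta$ be its convolution with $A$ copies of $\frac A2\1_{[-1/A,1/A]}$. Then $\eta$ is supported in $[-2,2]$, its derivatives are bounded uniformly in $A$, and
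\begin{equation}\label{eq:eta}
|\check\eta(z)|=|\check\eta_0(z)|\,\Big|\frac{\sin(2\pi z/A)}{2\pi z/A}\Big|^A\lesssim\frac{e^{-A}}{|z|}\qquad(|z|\ge A).
\end{equation}
Let $\omega$ have endpoints $a$ and $b>a+10$, and put $m_\omega=\1_{[a+2,b-2]}*\eta$. Take $\varphi\in C_c^\infty((-5,5))$ equal to one on $[-4,4]$. Then, almost everywhere,
\[
\1_\omega-m_\omega=(1-m_\omega)\big(\varphi(\cdot-a)+\varphi(\cdot-b)\big)\1_\omega.
\]
Hence $|S_\omega f(x)-m_\omega(D)f(x)|\lesssim\inf_IMS_\omega f$ by \eqref{eq:bern}.

Next, the kernel formula gives
\[
m_\omega(D)f(x)=\check H(b-2)-\check H(a+2),\qquad H(z)=\frac{\check\eta(z)f(x-z)}{2\pi iz}.
\]
The function $H$ does not depend on $\omega$ and vanishes for $|z|<A$. The points $a+2$ and $b-2$, taken over all long intervals, are at least $4$ apart. Apply $|\check H(\xi)|^2\lesssim\int_{\xi-1}^{\xi+1}(|\check H|^2+|\check H'|^2)$ at these points, then Plancherel's theorem and \eqref{eq:eta}:
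\[
\sum_{|\omega|>10}|m_\omega(D)f(x)|^2\lesssim\int(1+z^2)|H(z)|^2\dd z\lesssim e^{-2A}\int_{|z|\ge A}\frac{|f(x-z)|^2}{z^2}\dd z\lesssim e^{-2A}\inf_JM(|f|^2).
\]
The triangle inequality in $\ell^2(\Omega)$ completes the proof.
\end{proof}

\section{Spatial recursion: level sets of the maximal function}\label{sec:dec}
We use the reverse H\"older inequality of \cite[Theorem~2.3]{HPR12} in the following form. If $[w]_{A_1}\le Q$, then for every interval $I$,
\begin{equation}\label{eq:rh}
\av{w^{1+\varepsilon}}_I\le2\av w_I^{1+\varepsilon},\qquad\varepsilon=\frac1{4Q}.
\end{equation}

\begin{proposition}[A strong part and a small weak part]\label{prop:dec}
Let $[w]_{A_1}\le Q$. Let $f$ be bounded and supported in a bounded half-open interval $J_*$, with $\norm f_{L^2(w)}=1$. For every integer $A\ge1$ there are $g,h\ge0$ such that $T_\Omega f\le g+h$ almost everywhere on $J_*$ and
\[
\norm g_{L^2(w)}^2\lesssim Q^2+QA^\alpha,\qquad\norm h_{L^{2,\infty}(w)}^2\lesssim Q^3e^{-2A}.
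\]
\end{proposition}
\begin{proof}
\emph{1. Stopping intervals.} The sets $U_j=\{Mw>2^j\}$ are open and decreasing, and
\begin{equation}\label{eq:layers}
\sum_j2^j\1_{U_j}\le2Mw\le2Qw\quad\text{a.e.}
\end{equation}
Let $j_0$ be the largest integer with $5J_*\subset U_{j_0}$. For $j\ge j_0$ let $\J_j$ consist of the maximal dyadic subintervals $J$ of $J_*$ with $5J\subset U_j$. Thus $\J_{j_0}=\{J_*\}$, the family $\J_j$ partitions $J_*\cap U_j$, and each member of $\J_{j+1}$ lies in a member of $\J_j$.

If $j>j_0$ and $J\in\J_j$, maximality shows that $11J$ meets $U_j^c$. So $|J|\le\dist(x,U_j^c)\le7|J|$ on $3J$, and the triples $3J$, $J\in\J_j$, have bounded overlap. Put $E_J=\norm{f\1_{3J}}_2$ and $e_j^2=\sum_{J\in\J_j}E_J^2$. By \eqref{eq:layers},
\begin{equation}\label{eq:budget}
\sum_j2^je_j^2\lesssim Q.
\end{equation}
Divide each $J'\in\J_{j+1}$ into $A$ equal intervals, called $j$-cells. If $I$ is such a cell, then $12AI\supset11J'$ contains a point where $Mw\le2^{j+1}$. Using Lemma~\ref{lem:growth} for the second bound, we get
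\begin{equation}\label{eq:means}
\av w_{J'}\lesssim2^j,\qquad\av w_I\lesssim2^jA^\alpha.
\end{equation}

\emph{2. Telescoping.} On each $J\in\J_j$ set $\Phi_j=\widetilde T(f\1_{3J})$ and $\Psi_j=M_2(f\1_{3J})$. Both functions are zero off $J_*\cap U_j$. Bounded overlap and the weak $(1,1)$ inequality give, for $J\in\J_j$ and $\lambda>0$,
\begin{equation}\label{eq:local}
\int_J(\Phi_j+\Phi_{j+1})^2\lesssim E_J^2,\qquad\lambda^2|J\cap\{\Psi_j>\lambda\}|\lesssim E_J^2.
\end{equation}
On each $J'\in\J_{j+1}$, contained in $J\in\J_j$, put $D_j=T_\Omega(f\1_{3J\setminus3J'})$. Set $D_j=0$ elsewhere. Splitting $f$ along the stopping intervals that contain a given point, we obtain
\begin{equation}\label{eq:tel}
T_\Omega f\le\sum_k\Phi_k\1_{U_k\setminus U_{k+1}}+\sum_jD_j\qquad\text{a.e. on }J_*.
\end{equation}
The first sum has squared $L^2(w)$ norm $\lesssim\sum_k2^ke_k^2\lesssim Q$.

Define three step functions on $J_*\cap U_{j+1}$, extended by zero. On each $j$-cell $I\subset J'\in\J_{j+1}$,
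\[
a_j=\inf_I(\Phi_j+\Phi_{j+1}),\qquad b_j=\inf_{J'}(\Phi_j+\Phi_{j+1}),\qquad h_j=\inf_{J'}\Psi_j.
\]
Apply Lemma~\ref{lem:mean} to $f\1_{3J\setminus3J'}$, once with parameter $A$ and once with parameter $1$. This gives $D_j\lesssim a_j+e^{-A}h_j$ and $D_j\lesssim b_j+h_j$. Consequently
\begin{equation}\label{eq:split}
D_j\lesssim g_j+e^{-A}h_j,\qquad g_j=\min\{a_j,\,b_j+h_j\}.
\end{equation}

\emph{3. One generation.} Let $\bar g_j$ equal $\sup_{J'}g_j$ on each $J'\in\J_{j+1}$, and zero elsewhere. The function $g_j$ is constant on $j$-cells. Thus $\int\bar g_j^2\le A\int g_j^2$, and \eqref{eq:means}--\eqref{eq:local} yield
\begin{equation}\label{eq:one}
\int g_j^2\lesssim e_j^2,\qquad\int g_j^2w\lesssim2^jA^\alpha e_j^2,\qquad\int\bar g_j^2w\lesssim2^jAe_j^2.
\end{equation}
Moreover $\bar g_j\le b_j+h_j\le\Phi_j+\Phi_{j+1}+\Psi_j$. Integrating the bounds \eqref{eq:local} gives an estimate that does not involve $A$:
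\begin{equation}\label{eq:L1}
\int_J\bar g_jw\lesssim2^j\int_J\bar g_j\lesssim2^j|J|^{1/2}E_J\qquad(J\in\J_j).
\end{equation}

\emph{4. Summing the main terms.} Put $G=\sum_jg_j$ and $\bar G=\sum_j\bar g_j$. By monotone convergence we may assume that these sums are finite. We bound $G$ in two ways.

For the first bound, let $\lambda_j=2^jA^\alpha$ and $\rho_j=(w/\lambda_j)^\varepsilon+\lambda_j/w$, with $\varepsilon$ as in \eqref{eq:rh}. Two geometric series give $\sum_j\rho_j^{-1}\lesssim Q$. Applying \eqref{eq:rh} and \eqref{eq:means} on the $j$-cells gives $\int g_j^2\rho_jw\lesssim\lambda_je_j^2$. By the Cauchy--Schwarz inequality and \eqref{eq:budget},
\begin{equation}\label{eq:first}
\int G^2w\lesssim Q\sum_j\int g_j^2\rho_jw\lesssim Q^2A^\alpha.
\end{equation}
This suffices when $\alpha\le1/2$, because then $Q\le4$ by \eqref{eq:ids}.

For the second bound, put $Y=\norm{\bar G}_{L^2(w)}$ and $H_j=\sum_{i<j}\bar g_i$. The function $H_j\le\bar G$ has a constant value $H_j(J)$ on each $J\in\J_j$. By \eqref{eq:L1}, \eqref{eq:layers} and \eqref{eq:budget},
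\[
\sum_j\int H_j\bar g_jw\lesssim\sum_j\sum_{J\in\J_j}2^jH_j(J)|J|^{1/2}E_J\le\Big(\sum_j2^j\int_{U_j}\bar G^2\Big)^{1/2}\Big(\sum_j2^je_j^2\Big)^{1/2}\lesssim QY.
\]
Expanding $\bar G^2$ and using \eqref{eq:one}, we get $Y^2\lesssim QA+QY$, so $Y\lesssim Q+(QA)^{1/2}$. The cross terms of $G^2$ are at most those of $\bar G^2$. Therefore
\[
\int G^2w\lesssim QA^\alpha+QY\lesssim QA^\alpha+Q^2+Q^{3/2}A^{1/2}.
\]
If $A\le Q$, the last term is at most $Q^2$. If $A>Q$ and $\alpha>1/2$, it is at most $QA^\alpha Q^{1-\alpha}$, and $Q^{1-\alpha}\le Q^{2/Q}\lesssim1$. In all cases $\int G^2w\lesssim Q^2+QA^\alpha$.

\emph{5. Summing the errors.} For $i\ge1$ put $h^{(i)}=\sum_jh_j\1_{U_{j+i}\setminus U_{j+i+1}}$. The summands have disjoint supports, and $\sum_jh_j=\sum_ih^{(i)}$ almost everywhere. Since $w\ge2^{j+i}/Q$ almost everywhere on $U_{j+i}$, \eqref{eq:rh} and \eqref{eq:means} give
\[
w(J'\cap U_{j+i})\le(Q2^{-j-i})^\varepsilon\int_{J'}w^{1+\varepsilon}\lesssim2^{-i\varepsilon}2^j|J'|\qquad(J'\in\J_{j+1}).
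\]
The set $\{h_j>\lambda\}$ is a union of such intervals and lies in $\{\Psi_j>\lambda\}$. Hence $\lambda^2w\{h^{(i)}>\lambda\}\lesssim2^{-i\varepsilon}Q$ by \eqref{eq:local} and \eqref{eq:budget}. As $L^{2,\infty}(w)$ has an equivalent norm,
\[
\Big\|\sum_jh_j\Big\|_{L^{2,\infty}(w)}\lesssim Q^{1/2}\sum_{i\ge1}2^{-i\varepsilon/2}\lesssim Q^{3/2}.
\]
Inserting these estimates in \eqref{eq:tel} and \eqref{eq:split} proves the proposition.
\end{proof}

\section{Upper bounds: from Lorentz spaces to finite families}\label{sec:upper}
Fix $w$ with $[w]_{A_1}\le Q$. Let $\mathsf L(q)$, $\mathsf P(p)$ and $\mathsf S(s)$ be the suprema over $\Omega$ of the squared norms in \eqref{eq:L}, \eqref{eq:P} and \eqref{eq:S}. By monotone convergence, finite families suffice. Let $\mathsf N(n)$ be the supremum of the squared $L^2(w)$ norm of $T_\Omega$ over $\#\Omega\le n$.

\begin{lemma}[The Lorentz bound]\label{lem:lorentz}
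For $2<q\le\infty$ we have $\mathsf L(q)\lesssim Q^2+Q(1-2/q)^{-\alpha}$.
\end{lemma}
\begin{proof}
Let $\norm f_{L^2(w)}=1$ and $\sigma_k=4^kw\{T_\Omega f>2^k\}$ for $k\in\Z$. Then $\norm{T_\Omega f}_{L^{2,q}(w)}^2\asymp\norm\sigma_{\ell^{q/2}}$. Proposition~\ref{prop:dec}, with $J_*$ increasing to $\R$, gives an absolute constant $C$ such that
\[
\sum_k(\sigma_k-CQ^3e^{-2A})_+\lesssim Q^2+QA^\alpha.
\]
For $v\ge0$ choose $A=\lceil v+\log(eQ)\rceil$. The case $v=0$ shows that $\sigma_k\le\sigma_*:=C'Q^2$, where we take $C'\ge C$. For general $v$ we obtain
\[
\sum_k(\sigma_k-\sigma_*e^{-v})_+\lesssim Q^2+Qv^\alpha.
\]
Let $q=2+2\gamma$ with $0<\gamma\le1$. Since $\sigma^{1+\gamma}=\gamma(1+\gamma)\int_0^\infty(\sigma-t)_+t^{\gamma-1}\dd t$,
\[
\sum_k\sigma_k^{1+\gamma}\lesssim\gamma\,\sigma_*^\gamma\int_0^\infty(Q^2+Qv^\alpha)e^{-\gamma v}\dd v\lesssim(Q^2+Q\gamma^{-\alpha})^{1+\gamma}.
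\]
The range $q>4$ follows from the case $q=4$.
\end{proof}

We quote two estimates, both uniform in $\Omega$:
\begin{equation}\label{eq:quoted}
\norm{T_\Omega f}_{L^4(w)}\lesssim Q\norm f_{L^4(w)},\qquad\Big\|\sup_{\omega\in\Omega}|S_\omega f|\Big\|_{L^{3/2}(w)}\lesssim Q\norm f_{L^{3/2}(w)}.
\end{equation}
The first holds even with $[w]_{A_2}$ in place of $Q$ \cite{GRS21,DFPR25}. The second follows from the bound, linear in $[w]_{A_1}$, for the Carleson operator \cite{DL14}.

\begin{lemma}[One chain of comparisons]\label{lem:chain}
For $0<\vartheta\le1/2$ define $s,p,q>2$ by
\[
s=\frac2{1-\vartheta},\qquad p=2+\frac{2\vartheta}{3-4\vartheta},\qquad1-\frac2q=\frac1{\log(e/\vartheta)}.
\]
Then, for every $n$,
\[
n^{-\vartheta}\mathsf N(n)\le\mathsf S(s)\lesssim Q^2+\mathsf P(p)\lesssim Q^2+\mathsf L(q).
\]
\end{lemma}
\begin{proof}
The first inequality is H\"older's inequality in $\ell^2(\Omega)$. For the second, apply the mixed-norm Riesz--Thorin theorem to $f\mapsto(S_\omega f)_\omega$, with targets $L^p(w;\ell^2)$ and $L^{3/2}(w;\ell^\infty)$ and parameter $\vartheta$. The intermediate target is $L^2(w;\ell^s)$, so $\mathsf S(s)\lesssim\mathsf P(p)^{1-\vartheta}Q^{2\vartheta}$.

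For the third, note that $2<p\le3$. Put $m=\lceil1/(p-2)\rceil\le2/\vartheta$ and $R=2^m$. Then $2\le R^{p-2}\le4$ and $m^{1-2/q}\le e$. By H\"older's inequality, for every input $u$ and every $l\in\Z$,
\[
\sum_{lm\le k<(l+1)m}4^kw\{T_\Omega u>2^k\}\lesssim\mathsf L(q)\norm u_{L^2(w)}^2.
\]
On the $l$th block of levels, split $f$ at height $R^l/Q$. Use the last display for the large part and the $L^4(w)$ bound in \eqref{eq:quoted} for the small part:
\begin{align*}
\norm{T_\Omega f}_{L^p(w)}^p&\lesssim\sum_k2^{kp}w\{T_\Omega f>2^{k+1}\}\\
&\lesssim\sum_l\Big(\mathsf L(q)R^{l(p-2)}\int_{Q|f|>R^l}|f|^2w+Q^4R^{l(p-4)}\int_{Q|f|\le R^l}|f|^4w\Big)\\
&\lesssim\big(Q^{p-2}\mathsf L(q)+Q^p\big)\int|f|^pw.
\end{align*}
The last constant is $\lesssim(Q^2+\mathsf L(q))^{p/2}$.
\end{proof}

By Lemma~\ref{lem:lorentz}, every term of the chain is $\lesssim Q^2+Q(\log(e/\vartheta))^\alpha$. Since $s-2\asymp p-2\asymp\vartheta$, this gives the upper bounds in \eqref{eq:L}--\eqref{eq:S}. The choice $\vartheta=1/\log(n+15)$ gives the upper bound in Theorem~\ref{thm:main}.

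\section{Frequency recursion: amplifying an explicit polynomial}\label{sec:seed}
Fix a power of two $L\ge4$. On $\T=\R/\Z$ put
\[
\rho(x)=32\dist(x,\tfrac12+\Z),\qquad V=\{\rho<1\},\qquad\psi=\min\{1/\rho,Le^L\}\quad\text{on }V.
\]
Let $u=\sum_{k=0}^Da_ke(kx)$ have norm one in $L^2(\T)$, and let $B=\{k_0,\ldots,k_0+L-1\}\subset\{0,\ldots,D\}$. Write $u_B=\sum_{k\in B}a_ke(kx)$ and $\mu=\norm{u_B}_2^2$, and suppose that the integer $N$ satisfies $1\le N\mu\le2$.

Take a power of two $R>\max\{D,32\}$, a positive integer $X$, and a bounded function $\phi$ supported in $[-1,1]$ with $\norm\phi_2=1$. Define
\[
P(x)=\prod_{j=1}^Nu(R^jx),\qquad f(x)=X^{-1/2}\phi(x/X)e(x/2)P(x).
\]
Let $W_0(x)=\psi(R^jx)$, where $j\in\{1,\ldots,N\}$ is the first index with $R^jx\in V$. If there is no such index, let $W_0(x)=1$. Set $W=W_0$ on $[-X,X]$ and $W=1$ elsewhere. Finally let $\Omega$ consist of the intervals
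\begin{equation}\label{eq:intervals}
\sum_{j<i\le N}k_iR^i+[k_0R^j,(k_0+L)R^j),\qquad1\le j\le N,\quad k_i\notin B,\quad a_{k_i}\ne0.
\end{equation}

\begin{lemma}[Amplification]\label{lem:amp}
The family $\Omega$ consists of at most $(D+1)^N$ disjoint intervals, and $W$ is a continuous peak weight. Suppose that $\int_V|u|^2\psi^{t_0}\le\mu/4$ for some $t_0>0$. If $R$ and then $X$ are sufficiently large, then for all $0\le t\le t_0$,
\[
\int_{-X}^X(T_\Omega f)^2W^t\ge\Big(\frac1{10\mu}\int_V|u_B|^2\psi^t\Big)\int_\R|f|^2W^t.
\]
\end{lemma}
\begin{proof}
Write frequencies in base $R$. The interval \eqref{eq:intervals} collects those whose highest digit belonging to $B$, among positions $1,\ldots,N$, is in position $j$ and whose higher digits are the $k_i$. This gives disjointness and the count. It also shows that the periodic square function of $P$ satisfies
\[
(T_\Omega^\T P)^2=\sum_{j=1}^N(1-\mu)^{N-j}|u_B(R^jx)|^2\prod_{i<j}|u(R^ix)|^2.
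\]
For $i<j$, the endpoints of the components of $\{R^ix\in V\}$ are multiples of $R^{-j}$. Each component of $\{R^jx\in V\}$ therefore lies either inside or outside each earlier one. Hence $W$ is a peak weight with finitely many peaks, and it is continuous.

As $R\to\infty$, the point $(Rx,\ldots,R^Nx)$, with $x$ uniform in $[0,1]$, becomes equidistributed in $\T^N$ by Weyl's criterion. All our integrands are Riemann integrable functions of this point. Put $\epsilon=\int_V|u|^2\le\mu/4$, so that $N\epsilon\le1/2$. Splitting according to the first index gives
\[
\lim_{R\to\infty}\int_0^1|P|^2W_0^t=(1-\epsilon)^N+\sum_{j=1}^N(1-\epsilon)^{j-1}\int_V|u|^2\psi^t\le\frac32.
\]
For the output, integrate the $j$th term of $(T_\Omega^\T P)^2$ only over the set where the first index is $j$:
\[
\lim_{R\to\infty}\int_0^1(T_\Omega^\T P)^2W_0^t\ge\sum_{j=1}^N(1-\mu)^{N-j}(1-\epsilon)^{j-1}\int_V|u_B|^2\psi^t\ge\frac{1-e^{-1}}{2\mu}\int_V|u_B|^2\psi^t.
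\]

Now fix $R$. The frequencies of $e(x/2)P$ are half-integers, and the endpoints in \eqref{eq:intervals} are integers. By Plancherel's theorem,
\[
\norm{S_\omega f-X^{-1/2}\phi(\cdot/X)e(\cdot/2)S_\omega^\T P}_2\to0\qquad(X\to\infty).
\]
Also $X^{-1}\int|\phi(x/X)|^2\Theta(x)\dd x\to\int_0^1\Theta$ for every bounded one-periodic $\Theta$. So the two integrals on the line converge to the periodic ones. All these limits are uniform in $t\in[0,t_0]$, because $1\le W_0\le Le^L$ makes the integrals equicontinuous in $t$.
\end{proof}

We now choose $u$. Given $\Lambda\ge1$, put $K=\lceil\Lambda L\rceil$, $z=-e(x)$ and
\begin{equation}\label{eq:seed}
b=\sum_{k=0}^{L-1}z^k,\qquad H=(1-z)^{2K}\sum_{k=0}^K\binom{2K+k-1}kz^k,\qquad v=bH.
\end{equation}
The sum in $H$ is a Taylor polynomial of $(1-z)^{-2K}$, so $H=1+O(z^{K+1})$ as a polynomial in $z$. The coefficients of that sum add up to $\binom{3K}K\le8^K$. Since $|1-z|\le\rho/4$ on $V$,
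\begin{equation}\label{eq:H}
|H|\le32^K\ \text{on }\T,\qquad|H|\le2^{-K}\rho^{2K}\ \text{on }V.
\end{equation}
Take $u=v/\norm v_2$ and $B=\{0,\ldots,L-1\}$. Then $D\le4K$, $a_k=0$ for $L\le k\le K$, and $u_B=b/\norm v_2$. By \eqref{eq:H},
\[
\mu\ge2^{-10K},\qquad\int_V|u|^2\psi^{4K}\le4^{-K}\mu.
\]
Thus Lemma~\ref{lem:amp} applies with $N=\lceil1/\mu\rceil\le2^{10K}$ and $t_0=4K$.

Where $\rho\le1/L$ we have $|b|\ge L\cos(\pi/16)$, and $\norm b_2^2=L$. The resulting example therefore satisfies, for $0\le t\le4K$,
\begin{equation}\label{eq:example}
\ell(\#\Omega)\lesssim\Lambda L,\qquad\frac{\int_{-X}^X(T_\Omega f)^2W^t}{\int|f|^2W^t}\gtrsim L\int_0^{1/L}\min\{1/r,Le^L\}^t\dd r\ge L^t.
\end{equation}

The intervals \eqref{eq:intervals} are now dyadic. Their closed $\Lambda$-dilates are disjoint if $R$ is large. To see this, note that the dilate of an interval of level $j$ lies within $KR^j$ of its left endpoint. Take two distinct intervals of levels $j\le j'$. If their digits differ above position $j'$, let $i$ be the highest such position. The left endpoints are then at least $R^i-2DR^{i-1}>2KR^{i-1}$ apart. Otherwise $j<j'$, and the first interval has a digit larger than $K$ in position $j'$. The left endpoints are then at least $(K+1)R^{j'}>KR^{j'}+KR^j$ apart.

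\section{Lower bounds and a single extremal pair}\label{sec:lower}
\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main} and \eqref{eq:L}--\eqref{eq:S}]
\emph{One interval.} Let $w=|x|^{-\alpha}$, $\gamma=1-\alpha$, $r=e^{-1/\gamma}$ and $f=\1_{[r,1]}$. Uniformly for $-r<x<0$,
\[
\lim_{R\to\infty}|S_{[0,R]}f(x)|=\frac1{2\pi}\log\frac{1+|x|}{r+|x|}\ge\frac1{2\pi}\log\frac1{2r}\gtrsim\frac1\gamma\ge\frac Q2.
\]
Also $w((-r,0))=1/(e\gamma)$ and $w([r,1])\le1/\gamma$. By Lemma~\ref{lem:peak}, all four suprema are $\gtrsim Q^2$.

\emph{Many intervals.} When $n$ is bounded, the preceding bound suffices. For large $n$, use \eqref{eq:example} with $\Lambda=1$ and $t=\alpha$, choosing $L\asymp\ell(n)$ so that $\#\Omega\le n$. By Lemma~\ref{lem:peak}, $[W^\alpha]_{A_1}\le Q$. The squared norm on $L^2(W^\alpha)$ is at least a constant times
\[
L\int_{e^{-L}/L}^{1/L}r^{-\alpha}\dd r=L^\alpha\,\frac{1-e^{-(1-\alpha)L}}{1-\alpha}\gtrsim L^\alpha\min\{L,Q\}.
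\]
This is $QL^\alpha$ when $L\ge Q$. When $L<Q$ we have $QL^\alpha\le Q^2$, and one interval suffices. This proves Theorem~\ref{thm:main}.

\emph{The other three norms.} Apply Lemma~\ref{lem:chain} with $n=\lfloor e^{1/\vartheta}\rfloor$ and take suprema over $w$. Theorem~\ref{thm:main} and the one-interval bound show that the suprema of $\mathsf S(s)$, $\mathsf P(p)$ and $\mathsf L(q)$ are all $\gtrsim Q^2+Q(\log(e/\vartheta))^\alpha$. This covers $2<s\le4$, $2<p\le3$ and $2<q\le4$. For $q>4$ the one-interval bound is enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
For each $k\ge2$ take the example \eqref{eq:example} with $L=2^k$. Contract its frequencies by a large power of two and translate them by $3\cdot2^{-k-2}$. The intervals remain dyadic, and their closed dilates lie in $(2^{-k-1},2^{-k})$. In space this dilates the example and modulates its input, so the ratio in \eqref{eq:example} is unchanged.

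Next translate the examples in space so that their windows are disjoint, lie in $(0,\infty)$ and tend to infinity. Let $W$ agree with the $k$th weight on the $k$th window and equal one elsewhere on $[0,\infty)$. Extend it evenly. This is a continuous peak weight, so Lemma~\ref{lem:peak} gives the bound on its characteristic.

List the intervals in order of increasing $k$. By \eqref{eq:example}, for large $n$ the family $\Omega_n$ contains a whole example with $L\gtrsim_\Lambda\ell(n)$ and $4K\ge t$. This gives the lower bound. The upper bound for $t<1$ is Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:lorentz}]
For $a\le2<b$, use $L^{2,a}\subset L^2$ and \eqref{eq:L}.

\emph{The case $a>2$.} Take $w=1$ and the intervals $[k,k+1)$, $k\in\Z$. If $f$ is supported in $[0,1/2]$, Parseval's identity gives
\[
T_\Omega f(x)^2=\int|f(y)|^2\Big(\frac{\sin\pi(x-y)}{\pi(x-y)}\Big)^2\dd y\gtrsim\norm f_2^2\qquad(0\le x\le1/2).
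\]
Since $L^{2,a}([0,1/2])$ does not embed in $L^2$, even the target $L^{2,\infty}$ fails.

\emph{The case $b\le2$.} Fix $0<t<1$. We construct examples with squared ratio $\gtrsim L^t$ whose inputs have constant modulus on their supports. All Lorentz norms of such inputs are comparable. Assembling the examples in disjoint frequency and space windows, as in the preceding proof, then gives one family and one $A_1$ weight for which $L^{2,a}(w)\to L^2(w)$ fails for every $a$.

Take $v$ from \eqref{eq:seed} with $\Lambda=1$, and put
\[
v_\nu=\1_{V^c}\,\frac v{|v|}\Big(|v|+i\sqrt{\norm v_\infty^2-|v|^2}\;\operatorname{sgn}\sin(2\pi\nu x)\Big).
\]
This function is Riemann integrable, and $|v_\nu|=\norm v_\infty\1_{V^c}$ almost everywhere. It converges weakly in $L^2(\T)$ to $v\1_{V^c}$ as $\nu\to\infty$. By \eqref{eq:H}, $\norm{v\1_V}_2\le2^{-K}\sqrt L$. So, for a fixed large $\nu$, the part $b_\nu$ of $v_\nu$ with frequencies in $[0,L)$ satisfies
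\[
\norm{b_\nu}_2^2\le2L,\qquad|b_\nu|\ge L/2\quad\text{where }\rho\le1/L.
\]

Put $\tilde u=v_\nu/\norm{v_\nu}_2$, $\tilde\mu=\norm{b_\nu}_2^2/\norm{v_\nu}_2^2$ and $N=\lceil1/\tilde\mu\rceil$. Let $u$ be $e(dx)$ times the normalized Fourier partial sum of $\tilde u$ of order $d$, and let $B=d+\{0,\ldots,L-1\}$. As $d\to\infty$, the number $\mu$ decreases to $\tilde\mu$ and $\int_V|u|^2\psi\to0$. For large $d$, Lemma~\ref{lem:amp} therefore applies with $t_0=1$ and $\phi=2^{-1/2}\1_{[-1,1]}$. It gives a squared ratio $\gtrsim L^t$.

Let $\tilde f$ be defined like $f$, with $e(dx)\tilde u$ in place of $u$. Then $|\tilde f|$ is a multiple of an indicator function. Equidistribution and telescoping of the product give
\[
\lim_{R\to\infty}\lim_{X\to\infty}\norm{f-\tilde f}_2\le N\norm{u-e(d\,\cdot)\tilde u}_2,
\]
and the right side tends to zero as $d\to\infty$. Now $\norm f_2\to1$, $1\le W\le Le^L$, and $T_\Omega$ is a contraction on $L^2$. Hence $\tilde f$ also has squared ratio $\gtrsim L^t$ when $d$, $R$ and $X$ are chosen large in this order.
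\end{proof}

\section{Maximal-function bumps and thin sets}\label{sec:bumps}
By \cite[Section~8]{SS26}, no estimate with input weight $M_rw$ holds uniformly in $\Omega$. The necessary loss is as follows.

\begin{corollary}[Sharp two-weight loss]\label{cor:bump}
Let $1<r<\infty$ and $\#\Omega\le n$. For every locally integrable $w\ge0$,
\[
\int(T_\Omega f)^2w\lesssim_r\ell(n)^{1/r}\int|f|^2M_rw,
\]
and the exponent $1/r$ cannot be lowered. In particular, suppose that $M\1_E\le\delta$ on the support of $f\ne0$ and that $\int_E(T_\Omega f)^2\ge\kappa\norm f_2^2$. Then $\ell(n)\gtrsim\kappa^2/\delta$.
\end{corollary}
\begin{proof}
We may assume that $v=M_rw$ is positive and finite almost everywhere. Let $I$ be an interval, $A\ge1$ and $y\in AI$. On $I$ we have $M(w^r\1_{(3AI)^c})\le2v(y)^r$. Kolmogorov's inequality gives
\[
\av{M_r(w\1_{3AI})}_I\lesssim_r\Big(\frac1{|I|}\int_{3AI}w^r\Big)^{1/r}\le(3A)^{1/r}v(y).
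\]
Thus $\av v_I\lesssim_rA^{1/r}\inf_{AI}v$. The case $A=1$ is the Coifman--Rochberg bound $[v]_{A_1}\lesssim_r1$ \cite{CR80}.

Repeat Sections~\ref{sec:dec}--\ref{sec:upper} for $v$, with this inequality in place of Lemma~\ref{lem:growth}. In Step~4 use only \eqref{eq:first}. This replaces $\alpha$ by $1/r$ throughout, with constants depending on $r$. Since $w\le v$, the estimate follows.

For $t<1/r$, the weight of Theorem~\ref{thm:fixed} satisfies $M_r(W^t)\lesssim_{r,t}W^t$. So the exponent must be at least $t$. For the last assertion take $w=\1_E$ and $r=2$.
\end{proof}

Thus every thin-set configuration of the kind in \cite[Theorem~1.2]{SS26}, however it is constructed, needs a number of intervals that is doubly exponential in $1/\delta$.

\section{Relation to earlier results}
\subsection{Borrowed ideas}
The product input, the frequency recursion behind \eqref{eq:intervals}, and the placement of the weight at the first failed condition are due to Shakhmurov and Shahmurov \cite{SS26}. Kr\'ol \cite{Krol26} uses the same grouping of digits, together with truncated power peaks and the joining of periodic weights at their minima. Section~\ref{sec:seed} adds an explicit polynomial, which permits the intervals to be counted, and a weight whose characteristic is controlled exactly. The polynomial $H$ is of the maximally flat type familiar from Daubechies' filters \cite{Dau88}.

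In the upper bound, the cutoff $\eta$ is the classical iterated-convolution cutoff \cite[Chapter~1]{Hor83}. The sampling step in Lemma~\ref{lem:mean} is the usual argument for congruent intervals \cite{RF83}. The telescoping over triples follows Lerner \cite{Ler16}, with stopping intervals chosen from the weight instead of the input.

\subsection{Scope}
The bounds above are optimal over each class $[w]_{A_1}\le Q$. They do not characterize the individual weights for which $T_\Omega$ is bounded on $L^2(w)$ uniformly in $\Omega$. That class contains the even decreasing $A_1$ weights \cite{DFPR25} and excludes every power $W^t$ of the weight in Theorem~\ref{thm:fixed}. We do not have a description of it.

\end{document}
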